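\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\cg}{conn.gon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\title{Maps of low degree from symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be any curve of genus $g$. We prove that a dominant rational map of degree $d$ from the symmetric product $C(n)$ to a rationally connected variety factors through the symmetric product of a proper quotient of $C$, provided $g\geqslant d+2$ if $n=2$ and $g\geqslant n^2d$ if $n\geqslant 3$. This extends results of \cite{b,imz} to all curves and all dimensions. In particular, if $C$ has an indecomposable pencil of degree $k$ and $g$ is large, then the degree of irrationality of $C(n)$ is $k^n$. We show that the same holds for the connecting gonality.
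\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{b} Bastianelli took up the problem of computing the degree of irrationality of the symmetric products $C(n)$ of a curve. This leads one to look for the maps of least degree in the following situation:
\begin{itemize}
\item[(*)] $C$ is a smooth, irreducible, complex projective curve of genus $g$, $T$ is a smooth projective variety of dimension $n\geqslant 2$ with $H^0(\Omega^j_T)=0$ for $1\leqslant j\leqslant n$ (e.g., $T$ is rationally connected), and $\varphi\colon C(n)\dashrightarrow T$ is a dominant rational map of degree $d$.
\end{itemize}

Recall that the \emph{degree of irrationality} $\irr(X)$ of a variety $X$ is the least degree of a dominant rational map $X\dashrightarrow \pp^{\dim(X)}$. It is bounded below by the \emph{connecting gonality} $\cg(X)$, i.e., the least gonality of the normalization of an irreducible curve through two general points of $X$ (see \cite{bdelu}).

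There are two evident sources of maps as in (*):
\begin{itemize}
\item[(a)] a cover $f\colon C\to C'$ of degree $m\geqslant 2$ induces a morphism $f(n)\colon C(n)\to C'(n)$ of degree $m^n$, which can be followed by any dominant map $C'(n)\dashrightarrow T$. In particular a $k$--gonal curve has $\irr(C(n))\leqslant k^n$;
\item[(b)] a birational $g^n_s$ gives a map $C(n)\dashrightarrow \pp^n$ of degree $\binom sn$, which sends a divisor to the element of the $g^n_s$ containing it.
\end{itemize}
By analogy with the Castelnuovo--Severi inequality, one asks whether all maps whose degree is small with respect to $g$ are of type (a), and whether $\irr(C(n))=k^n$ for a $k$--gonal curve of large genus.

The known answers concern the case $n=2$. In \cite{b} it is shown, for $g\geqslant 4$, that $\irr(C(2))=4$ if $C$ is hyperelliptic, and that $\irr(C(2))\geqslant g-1$ if $C$ is very general. Izadi, Martin and Zhang \cite[Theorem A]{imz} have recently computed $\irr(C(2))$ for trigonal curves with $g\geqslant 10$ and for bielliptic curves with $g\geqslant 9$. For $k\geqslant 4$ they prove that $\irr(C(2))=k^2$ if $C$ is \emph{very general} among $k$--gonal curves and $g>\max\{\frac 43(k^2-1)-3k+2,\,k^2\}$. A similar result for products of two curves is due to Chen and Martin \cite{cm}. For $n\geqslant 3$ much less is available: one has $\irr(C(n))\geqslant n+1$ if $g\geqslant n$ (see \cite{ap} and \cite[Proposition 6.1]{b}), and for $n\leqslant 4$ the connecting gonality of $C(n)$ exceeds the gonality of $C$ under mild hypotheses (see \cite{bp}). As far as we know, the exact value of $\irr(C(n))$ does not appear in the literature for any curve with $g>n\geqslant 3$.

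Here we answer both questions for every $n$, without generality assumptions. We prove (see Theorem \ref{thm:main}) that if (*) holds, with $g\geqslant d+2$ for $n=2$ or $g\geqslant n^2d$ for $n\geqslant 3$, then $\varphi$ is of type (a). For $n=2$ this bound is asymptotically sharp. The theorem reduces the computation of $\irr(C(n))$, for all curves of given gonality, to the case of bounded genus (see Corollary \ref{cor:core}). If $C$ has a map of degree $k$ to $\pp^1$ which is not a composition of maps of lower degree, we obtain
\[
\irr(C(2))=k^2\quad\text{for } g\geqslant k^2+1,\qquad \irr(C(n))=k^n\quad\text{for } g\geqslant n^2k^n
\]
(see Corollary \ref{cor:irr}, which also covers irrational involutions and the uniqueness of the minimal map). For $g\geqslant nk^{n+1}$ we show that $\cg(C(n))=k^n$ as well, and more generally we compute both invariants for products of symmetric products of such curves (see Corollary \ref{cor:cg}).

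Our starting point is the same as in \cite{b,imz}: the points of $C$ occurring in a fibre of $\varphi$ move in a linear series $L$, and the vanishing of Mumford's traces \cite{m} forces $L$ to have large dimension. The novelty lies in the study of the restriction of $\varphi$ to the curves $E+C$, with $E\in C(n-1)$. If this restriction is not birational, then either $\varphi$ is of type (a), or $C$ has so many pencils of low degree that $d\geqslant g+2$. If it is birational, the traces of $2$--forms show that $L$ is composed with an involution. We then rule this out by comparing the Galois group of the involution with the traces of forms of degree $n$ and $n-1$.

In \S\ref{sec:prel} we collect what we need about linear series and traces. The main theorem and its consequences are in \S\ref{sec:main}, which ends with a separate counting argument for the connecting gonality.

We do not claim that the genus bounds are optimal for $n\geqslant 3$. Nor does our method determine $\irr(C(n))$ for a curve with general moduli, whose gonality is too large with respect to the genus.

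\section{Linear series on curves and traces of holomorphic forms}\label{sec:prel}

\subsection{Generalities}
Curves are smooth, projective and, unless otherwise stated, irreducible. A \emph{cover} is a finite morphism $f\colon C\to C'$ of curves, considered up to isomorphisms of $C'$. It is \emph{non--trivial} if $\deg(f)\geqslant 2$. A non--trivial cover is \emph{indecomposable} if it is not a composition of two non--trivial covers. Covers of prime degree and simply branched non--trivial covers of $\pp^1$ are indecomposable.

Two covers $f_i\colon C\to C_i$, with $i=1,2$, are \emph{independent} if $(f_1,f_2)$ is birational onto its image, i.e., if they do not both factor through the same non--trivial cover. This is the case if $f_1$ is indecomposable and $f_2$ does not factor through $f_1$. A base point free linear series is \emph{birational} if the associated morphism is birational onto its image.

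Let $C$ have genus $g$. Besides Clifford's theorem, we will use three known facts. If $f_1,f_2$ are independent, $f_i$ has degree $m_i$ and $C_i$ has genus $g_i$, the Castelnuovo--Severi inequality (see \cite[VIII, Exercise C-1]{acgh}) says that
\begin{equation}\label{eq:CS}
g\leqslant m_1g_1+m_2g_2+(m_1-1)(m_2-1).
\end{equation}
If $C$ has a birational $g^r_s$ with $r\geqslant 2$, Castelnuovo's bound (see \cite[III, \S 2]{acgh}) implies
\begin{equation}\label{eq:cast}
g\leqslant \frac{(s-1)^2}{2(r-1)}.
\end{equation}
Finally, $C$ has only finitely many covers of given degree onto curves of positive genus (see \cite{k}).

\subsection{Traces}\label{ssec:traces}
In this subsection we allow $C$ to be a disjoint union of curves $C_i$. A cover $f\colon C\to C'$ is then a disjoint union of covers $C_i\to C'_i$, and the components of $C(n)$ are products of symmetric products of the $C_i$. Consider morphisms
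\[
T\xleftarrow{\ \rho\ } Z\xrightarrow{\ u\ } C(n),
\]
where $T$ and $Z$ are smooth irreducible varieties, $\rho$ is proper, surjective and generically finite of degree $d$, and $u$ dominates a component of $C(n)$.

Let $t\in T$ be a general point and write $\rho^{-1}(t)=\{y_1,\dots,y_d\}$. We call the divisors $D_i=u(y_i)$ the \emph{members} over $t$. Each of them is a general point of a component of $C(n)$. In particular it is reduced and, given a cover $f$, it contains no ramification point and no two points of the same fibre. We denote by $\Sigma=\Sigma_t$ the reduced divisor supported on $D_1+\dots+D_d$, and for an effective divisor $S$ we set
\[
\mu(S)=\#\{i \mid S\leqslant D_i\}.
\]
Since $t$ is general, each point $p\in\Sigma$ extends to a holomorphic map, again denoted by $p$, from a neighbourhood of $t$ to $C$, and the numbers $\mu(S)$ stay constant in this neighbourhood. By generic smoothness of $u$, the $n$ points of a member have linearly independent differentials at $t$.

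For $\omega\in H^0(K_C)$, let $\tilde\omega$ be the holomorphic $1$--form on $C(n)$ whose pull back to $C^n$ is the sum of the pull backs of $\omega$ from the factors. Given $\omega_1,\dots,\omega_j\in H^0(K_C)$, we denote by $\tau(\omega_1,\dots,\omega_j)$ the trace via $\rho$ of $u^*(\tilde\omega_1\wedge\dots\wedge\tilde\omega_j)$. It is a holomorphic $j$--form on $T$ (see \cite{gr,m}). Near $y_i$ the form $u^*\tilde\omega$ is the pull back of $\sum_{p\in D_i}p^*\omega$, hence near $t$ one has
\begin{equation}\label{eq:trace}
\tau(\omega_1,\dots,\omega_j)=\sum \mu(p_1+\dots+p_j)\; p_1^*\omega_1\wedge\dots\wedge p_j^*\omega_j,
\end{equation}
the sum being over ordered $j$--tuples of distinct points of $\Sigma$.

Let $f\colon C\to C'$ be a cover. We say that $\Sigma$ \emph{comes from $C'$} if, for general $t$, one has
\[
\Sigma=f^*(\Sigma')\qquad\text{and}\qquad H^0(\OO_C(\Sigma))=f^*H^0(\OO_{C'}(\Sigma'))
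\]
for some divisor $\Sigma'$ on $C'$.

\begin{lem}\label{lem:prym}
Assume that $\Sigma$ comes from $C'$. Let $z_1,\dots,z_j$ be the images in $C'$ of $j\geqslant 1$ distinct points of a member. For $1\leqslant l\leqslant j$, let $w_l\colon f^{-1}(z_l)\to\CC$ be a function whose values add up to $0$, and set
\[
c(w_1,\dots,w_j)=\sum_{p_1\in f^{-1}(z_1)}\cdots\sum_{p_j\in f^{-1}(z_j)}\mu(p_1+\dots+p_j)\,w_1(p_1)\cdots w_j(p_j).
\]
Let $\zeta_l$ be a local coordinate on $C'$ at $z_l$, viewed as a function on $T$ near $t$ via the moving point $z_l$. Then $d\zeta_1,\dots,d\zeta_j$ are linearly independent at $t$, and there are $\omega_1,\dots,\omega_j\in H^0(K_C)$ such that, at the point $t$,
\[
\tau(\omega_1,\dots,\omega_j)=c(w_1,\dots,w_j)\;d\zeta_1\wedge\dots\wedge d\zeta_j.
\]
\end{lem}

\begin{proof}
The first assertion holds because $f$ is \'etale at the points of a member.

By Serre duality, the image of $H^0(K_C)\to H^0(K_C|_\Sigma)$ is the annihilator of $H^0(\OO_C(\Sigma))$ for the pairing $\langle\eta,v\rangle=\sum_{p\in\Sigma}\mathrm{Res}_p(v\eta)$. Let $\eta_l\in H^0(K_C|_\Sigma)$ be equal to $w_l(p)f^*d\zeta_l$ at each $p\in f^{-1}(z_l)$, and to $0$ at the other points. Every $v\in H^0(\OO_C(\Sigma))$ is of the form $f^*v'$, so
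\[
\langle\eta_l,v\rangle=\mathrm{Res}_{z_l}(v'd\zeta_l)\sum_{p\in f^{-1}(z_l)} w_l(p)=0.
\]
Hence $\eta_l$ is the restriction of some $\omega_l\in H^0(K_C)$, and we conclude by \eqref{eq:trace}.
\end{proof}

\subsection{A lemma on pencils}
The following is a special case of Accola's generalization of Castelnuovo's inequality \cite{a}. We include the short proof.

\begin{lem}\label{lem:accola}
Let $a\geqslant 2$. If a curve $C$ of genus $g$ has $a$ pairwise independent covers $C\to\pp^1$ of degree $a$, then $g\leqslant a(a-1)/2$.
\end{lem}

\begin{proof}
Let $N_1,\dots,N_a$ be the corresponding pencils and let $h_j$ be the dimension of the space of sections of $N_1+\dots+N_j$, with $h_0=1$. Fix $j\leqslant a$ and let $F$ be a general divisor of $N_j$. For $i<j$, the divisor of $N_i$ through a point of $F$ contains no other point of $F$. Hence, for any $j-1$ points of $F$, there is a divisor in $|N_1+\dots+N_j|$ meeting $F$ exactly at these points. So $F$ imposes at least $j$ conditions on this series, i.e., $h_j\geqslant h_{j-1}+j$.

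It follows that $h_a\geqslant 1+a(a+1)/2$. Since $N_1+\dots+N_a$ has degree $a^2$, it is non--special by Clifford's theorem. Thus $h_a=a^2+1-g$, whence the assertion.
\end{proof}

\section{Maps of low degree from symmetric products}\label{sec:main}

\subsection{The factorization theorem}
We place ourselves in situation (*). We say that $\varphi$ \emph{factors through} a cover $f\colon C\to C'$ if $\varphi=\psi\circ f(n)$ for some rational map $\psi\colon C'(n)\dashrightarrow T$.

\begin{thm}\label{thm:main}
In situation {\rm (*)}, assume that either $n=2$ and $g\geqslant d+2$, or $n\geqslant 3$ and $g\geqslant n^2d$. Then $\varphi$ factors through a non--trivial cover $f\colon C\to C'$.
\end{thm}

\begin{rem}
Let $C$ be a smooth plane curve of degree $s\geqslant 4$. The map sending $p+q$ to the line through $p$ and $q$ factors through no non--trivial cover, and it has degree $\binom s2=g+s-1\leqslant g+\sqrt{2g}+1$. So for $n=2$ the bound in Theorem \ref{thm:main} is asymptotically sharp.
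\end{rem}

We split the proof into three lemmas. We apply \S\ref{ssec:traces} to a resolution $Z$ of the indeterminacy of $\varphi$, so that the members over a general $t\in T$ are the $d$ distinct points of $\varphi^{-1}(t)$. By the hypothesis on $T$, all the forms $\tau(\omega_1,\dots,\omega_j)$ vanish. We denote by $\Phi\colon C^n\dashrightarrow T$ the symmetric map induced by $\varphi$.

For $1\leqslant j\leqslant n-1$, let $\mu_j$ be the degree onto its image of the map
\[
C(j)\times C(n-j)\dashrightarrow C(j)\times T,\qquad (S,S')\mapsto (S,\varphi(S+S')).
\]
The image is irreducible and generically finite over $T$. Hence $\mu(S)=\mu_j$ for every effective divisor $S$ of degree $j$ contained in a member. We set
\[
e=\mu_1,\qquad a=\mu_{n-1},\qquad s=\deg(\Sigma),
\]
so that
\begin{equation}\label{eq:count}
se=nd.
\end{equation}
For general $E\in C(n-1)$, the map $\varphi_E\colon C\to T$ defined by $p\mapsto\varphi(E+p)$ has degree $a$ onto its image. One has $a\geqslant 2$ if and only if the general fibre of $\Phi$ contains two points which differ in exactly one coordinate.

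Since $T$ has no holomorphic $1$--forms, the divisors $\Sigma_t$ all lie in one complete linear series $L$, whose dimension we denote by $r$. The series $L$ is base point free, because a given point of $C$ lies in no member over a general $t$. Moreover $\Sigma_t$ contains finitely many divisors of degree $n$, so it determines $t$ up to finitely many choices. Hence $r\geqslant n$.

The case $n=a=2$ of the next lemma is \cite[Lemma 1.9]{imz}.

\begin{lem}\label{lem:fact}
If $a\geqslant 2$ and $d\leqslant g+1$, then $\varphi$ factors through a non--trivial cover.
\end{lem}

\begin{proof}
Let $W\subseteq C(n-1)$ be a dense open set such that, for all $E\in W$, the map $\varphi_E$ is defined and has degree $a$ onto its image. Let $\psi_E\colon C\to\Gamma_E$ be the induced cover of the normalization of the image.

For a non--trivial cover $f\colon C\to C'$, let $W_f$ be the set of $E\in W$ such that $\psi_E$ factors through $f$. This means that $\varphi(E+p)=\varphi(E+p')$ whenever $f(p)=f(p')$ and both sides are defined, so $W_f$ is closed in $W$. If $W_f=W$, then $\Phi$ does not change when one coordinate is moved in its fibre of $f$. Thus $\varphi$ is constant on the general fibre of $f(n)$, and it factors through $f$.

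Assume by contradiction that $W_f\neq W$ for all non--trivial $f$. There are finitely many covers of degree $a$ from $C$ onto curves of positive genus, hence $\Gamma_E\cong\pp^1$ for general $E$. Moreover a given $\psi_E$ factors through finitely many covers, hence $\psi_E$ and $\psi_{E'}$ are independent for general $E'$. So we can choose successively $a$ pairwise independent covers $C\to\pp^1$ of degree $a$, and Lemma \ref{lem:accola} gives $g\leqslant a(a-1)/2$.

Now fix an effective divisor $E_0$ of degree $n-2$ contained in a member. Consider the graph whose edges are the pairs $\{p,q\}$ such that $E_0+p+q$ is a member, and whose vertices are the end points of these edges. It is non--empty, it has no loops or multiple edges, and each vertex $p$ has valency $\mu(E_0+p)=a$. So it has at least $a+1$ vertices, and
\[
d\geqslant \frac{a(a+1)}2\geqslant g+a\geqslant g+2,
\]
a contradiction.
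\end{proof}

\begin{lem}\label{lem:nobir}
Under the hypotheses of Theorem \ref{thm:main}, if $a=1$ then $L$ is not birational.
\end{lem}

\begin{proof}
Choose local coordinates at the points of $\Sigma$, and let $V\subseteq\CC^\Sigma$ be the image of $H^0(K_C)$ under evaluation. By Riemann--Roch, $V$ has codimension $r$. Let $\beta$ be a general element of the second exterior power of the tangent space to $T$ at $t$. Consider the skew symmetric matrix $M$ with off--diagonal entries
\[
M_{pq}=\mu(p+q)\,(dp\wedge dq)(\beta),\qquad p,q\in\Sigma.
\]
By \eqref{eq:trace} with $j=2$, the subspace $V$ is isotropic for $M$. So $M(V)$ has dimension at most $r$, and $\rk(M)\leqslant 2r$.

The points of a member have independent differentials, hence $M_{pq}\neq 0$ if and only if $p+q$ is contained in a member. Therefore no column of $M$ is zero, and each row has at most $e(n-1)$ non--zero entries. Choose rows successively, each with a non--zero entry in a column where all the previous ones vanish, for as long as this is possible. These rows are linearly independent and their non--zero entries meet all columns. Thus
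\begin{equation}\label{eq:rank}
\frac{s}{e(n-1)}\leqslant\rk(M)\leqslant 2r.
\end{equation}

Assume $n=2$. Here we argue as in \cite{b}. One has $e=a=1$, so $s=2d$ and $r\geqslant d$. Then $h^0(K_C-\Sigma)=g-s+r\geqslant g-d\geqslant 2$, so $\Sigma$ is special and not canonical. By Clifford's theorem, $C$ is hyperelliptic and $L$ is a multiple of the $g^1_2$.

Assume $n\geqslant 3$. By \eqref{eq:count} and \eqref{eq:rank}, one has $s^2\leqslant 2rn(n-1)d$. If $L$ were birational, \eqref{eq:cast} and $r\geqslant n$ would give
\[
g<\frac{s^2}{2(r-1)}\leqslant \frac r{r-1}\,n(n-1)d\leqslant n^2d,
\]
against the hypothesis.
\end{proof}

Monodromy is also used to factor maps in \cite{cm,imz}, under generality assumptions on the curves. In the next lemma the Galois group is arbitrary.

\begin{lem}\label{lem:galois}
If $g\geqslant 2$ and $L$ is not birational, then $a\geqslant 2$.
\end{lem}

\begin{proof}
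The morphism defined by $L$ factors through an indecomposable cover $f\colon C\to C'$, say of degree $m$. Since $L$ is complete, $\Sigma$ comes from $C'$. Hence all the numbers $c(w_1,\dots,w_j)$ of Lemma \ref{lem:prym} vanish. Assume by contradiction that $a=1$.

Let $\tilde C\to C'$ be the Galois closure of $f$, with group $G$, and write $C=\tilde C/G_0$. Then $G_0$ is a maximal subgroup of $G$, and it contains no non--trivial normal subgroup of $G$. Let $\tilde\Phi\colon\tilde C^n\dashrightarrow T$ be the map induced by $\Phi$, and set
\[
H=\{\gamma\in G^n\mid \tilde\Phi\circ\gamma=\tilde\Phi\}.
\]
This is a subgroup which contains $G_0^n$ and is invariant under permutations of the coordinates. Since $a=1$, an element $(\gamma_1,1,\dots,1)$ lies in $H$ only if $\gamma_1\in G_0$.

Let $\tilde x\in\tilde C^n$ be general, let $x=(x_1,\dots,x_n)$ be its image in $C^n$, and take $t=\Phi(x)$ and $z_l=f(x_l)$. The set $B$ of points of $\prod_l f^{-1}(z_l)$ mapped to $t$ by $\Phi$ is the image of the orbit $H\tilde x$. The vanishing of $c(w_1,\dots,w_n)$ reads
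\begin{equation}\label{eq:B}
\sum_{(p_1,\dots,p_n)\in B}w_1(p_1)\cdots w_n(p_n)=0.
\end{equation}

\begin{claim}\label{cl:diag}
One has $m=2$, $n$ is odd, and $H$ is the diagonal subgroup of $G^n=\FF_2^n$.
\end{claim}

\begin{proof}[Proof of the Claim]
We may choose the $w_l$ with $w_l(x_l)\neq 0$, so \eqref{eq:B} shows that $B\neq\{x\}$. Hence there is $\gamma\in H$ with, say, $\gamma_1\notin G_0$. Conjugating $G_0\times\{1\}^{n-1}$ by $\gamma$, we see that $\gamma_1G_0\gamma_1^{-1}\subseteq G_0$. As $G_0$ is maximal, it is then normal, hence trivial. So $\tilde C=C$, the degree $m$ is prime and $G=\FF_m$.

Let $\lambda_1,\dots,\lambda_n\in\FF_m$ be non--zero, and apply \eqref{eq:B} to the functions defined by $w_l(\epsilon\cdot x_l)=\exp(2\pi\sqrt{-1}\,\lambda_l\epsilon/m)$, for $\epsilon\in\FF_m$. We find that the linear form $\sum_l\lambda_l\epsilon_l$ does not vanish identically on $H\subseteq\FF_m^n$. In particular $H$ is not contained in the hyperplane $\sum_l\epsilon_l=0$.

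Suppose $H$ contains a vector with two different coordinates. Subtracting from it the vector with these coordinates exchanged, and permuting, we see that $H$ contains the above hyperplane. Then $H=\FF_m^n$, contrary to $a=1$. So $H$ is the diagonal, and no sum of $n$ non--zero elements of $\FF_m$ is zero. The relations $1-1=0$ and $1+1-2=0$ show that this forces $n$ odd and $m=2$.
\end{proof}

Let $\iota$ be the involution of $C$ determined by $f$. The group $\FF_2^{n-1}$ acts on $C^{n-1}$ via $\iota$. We write points of $C^n$ as $(\mathbf p,q)$, with $\mathbf p=(p_1,\dots,p_{n-1})$. Let $H'$ be the set of $\epsilon\in\FF_2^{n-1}$ for which there is $\alpha\in\Aut(C)$ such that, identically,
\begin{equation}\label{eq:alpha}
\Phi(\epsilon\cdot\mathbf p,\alpha(q))=\Phi(\mathbf p,q).
\end{equation}
This is a subgroup, invariant under permutations of the coordinates.

\begin{claim}\label{cl:sub}
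Let $(\mathbf p,q)$ be general and let $t=\Phi(\mathbf p,q)$. The number of members over $t$ containing the divisor defined by $\epsilon\cdot\mathbf p$ is $1$ if $\epsilon\in H'$, and $0$ otherwise.
\end{claim}

\begin{proof}[Proof of the Claim]
This number is at most $a=1$, and it is positive if $\epsilon\in H'$. Conversely, assume that it is positive for general $(\mathbf p,q)$. Then, for general $\mathbf p$, the images of the maps $\Phi(\mathbf p,-)$ and $\Phi(\epsilon\cdot\mathbf p,-)$ are irreducible curves with infinitely many common points, so they coincide. Both maps are birational onto this curve, hence they differ by an automorphism of $C$. Since $\Aut(C)$ is finite, one and the same automorphism occurs for a Zariski dense set of $\mathbf p$, and \eqref{eq:alpha} holds.
\end{proof}

We now use Lemma \ref{lem:prym} with $j=n-1$, $z_l=f(p_l)$, $w_l(p_l)=1$ and $w_l(\iota(p_l))=-1$. By Claim \ref{cl:sub} we obtain
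\[
\sum_{\epsilon\in H'}(-1)^{\epsilon_1+\dots+\epsilon_{n-1}}=0.
\]
So $H'$ contains a vector with an odd number of non--zero coordinates. Since $n-1$ is even, this vector has two different coordinates, and as in the proof of Claim \ref{cl:diag} it follows that $H'=\FF_2^{n-1}$. Thus \eqref{eq:alpha} holds for $\epsilon=(1,0,\dots,0)$ and a suitable $\alpha$. By the symmetry of $\Phi$, it holds for $\epsilon=(0,1,0,\dots,0)$ with the same $\alpha$. Therefore
\[
\Phi(\iota(p_1),p_2,p_3,\dots,p_n)=\Phi(p_1,\iota(p_2),p_3,\dots,p_n)
\]
identically on $C^n$, i.e., $(1,1,0,\dots,0)\in H$. As $n\geqslant 3$, this contradicts Claim \ref{cl:diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses imply $g\geqslant 2$ and $d\leqslant g$. By Lemmas \ref{lem:nobir} and \ref{lem:galois} the case $a=1$ cannot occur, so Lemma \ref{lem:fact} applies.
\end{proof}

\subsection{The degree of irrationality}
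Theorem \ref{thm:main} holds for every curve, so it can be iterated.

\begin{cor}\label{cor:core}
In situation {\rm (*)}, the map $\varphi$ factors through a cover $f\colon C\to C'$ of degree $m\geqslant 1$ such that $m^n$ divides $d$ and the genus $g'$ of $C'$ satisfies
\[
g'<\frac{n^2d}{m^n},\qquad\text{and}\qquad g'\leqslant\frac d{m^2}+1\quad\text{if } n=2.
\]
In particular, if $C$ has gonality $k$, then $\irr(C(n))$ is the minimum of $m^n\irr(C'(n))$ over all covers $C\to C'$ of degree $m\leqslant k$ with $g'<n^2(k/m)^n$.
\end{cor}

\begin{proof}
Write $\varphi=\psi\circ f(n)$ with $m=\deg(f)$ maximal. Then $\psi$ has degree $d/m^n$ and factors through no non--trivial cover, so the inequalities follow from Theorem \ref{thm:main} applied to $\psi$. For the last assertion, take for $\varphi$ a map to $\pp^n$ of degree $\irr(C(n))\leqslant k^n$.
\end{proof}

\begin{cor}\label{cor:irr}
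Let $C$ be a curve of genus $g$, let $h\colon C\to Y$ be an indecomposable cover of degree $k$ onto a curve of genus $b$, and let $n\geqslant 2$.
\begin{enumerate}
\item[(i)] Set $\delta=k^n\irr(Y(n))$. If $g\geqslant n^2\delta+kb$, then every map as in {\rm (*)} with $d\leqslant\delta$ factors through $h$, and
\[
\irr(C(n))=k^n\irr(Y(n)).
\]
\item[(ii)] If $Y=\pp^1$ and $g\geqslant n^2k^n$, then $\irr(C(n))=k^n$. Up to birational transformations of $\pp^n$, the only map $C(n)\dashrightarrow\pp^n$ of this degree is $h(n)$.
\item[(iii)] If $Y=\pp^1$ and $g\geqslant k^2+1$, then $\irr(C(2))=k^2$. If $g\geqslant k^2+2$, the map of degree $k^2$ is unique in the same sense.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly $\irr(C(n))\leqslant\delta$. Let $\varphi$ be as in (*) with $d\leqslant\delta$, and let $f$ be as in Corollary \ref{cor:core}. If $f$ factors through $h$, so does $\varphi$. Otherwise $f$ and $h$ are independent, and \eqref{eq:CS} gives
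\begin{equation}\label{eq:last}
g\leqslant mg'+kb+(m-1)(k-1).
\end{equation}

In case (i) we have $g\geqslant n^2d$, so $m\geqslant 2$ and $mg'<n^2\delta/2$. Moreover $m^n\leqslant\delta$ and $k^n\leqslant\delta$, so $mk\leqslant\delta$. Then \eqref{eq:last} yields $g<n^2\delta+kb$, a contradiction. This proves (i), and (ii) is a special case of it.

In case (iii) we have $d\leqslant k^2$ and $1\leqslant m\leqslant k$, so \eqref{eq:last} yields
\[
g\leqslant \frac dm+mk-k+1\leqslant k^2+1-\frac{k(m-1)(k-m)}m\leqslant k^2+1.
\]
The middle inequality is strict if $d<k^2$, and both assertions follow.
\end{proof}

\begin{rem}
If $Y$ is elliptic, then $Y(n)$ is birational to $Y\times\pp^{n-1}$, so $\irr(Y(n))=2$. Thus, for large $g$, the degree of irrationality of $C(n)$ is $2^n$ for every hyperelliptic curve, $3^n$ for every trigonal curve and $2^{n+1}$ for every bielliptic curve. Bielliptic curves of large genus have gonality $4$, so the indecomposability of $h$ cannot be dropped in (ii) and (iii) (cf.\ also \cite[Example 0.1]{imz}).
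\end{rem}

\subsection{Curves through two general points}
Let $C_1,\dots,C_\nu$ be curves, let $n_1,\dots,n_\nu$ be positive integers, and set
\[
X=C_1(n_1)\times\dots\times C_\nu(n_\nu).
\]
We view $X$ as a component of $C(n)$, where $C$ is the disjoint union of the $C_i$ and $n=\sum_i n_i$.

Let $Z\to U$ be a smooth family of curves over a smooth irreducible variety, with a finite $U$--morphism $\rho\colon Z\to U\times\pp^1$ of degree $d$ and a dominant morphism $u\colon Z\to X$. We say that the family \emph{has no fixed point} if, for general $x\in U$, no point of $C$ is contained in all the divisors $u(y)$ with $y\in Z_x$.

\begin{thm}\label{thm:cg}
Assume that the above family has no fixed point. For $1\leqslant i\leqslant\nu$, let $f_i\colon C_i\to C'_i$ be a cover of degree $m_i$ such that every cover $C_i\to\pp^1$ of degree at most $n_id$ factors through $f_i$. Then $d$ is divisible by $m_1^{n_1}\cdots m_\nu^{n_\nu}$.
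\end{thm}

\begin{proof}
Let $f\colon C\to C'$ be the disjoint union of the $f_i$. We apply \S\ref{ssec:traces} with $T=U\times\pp^1$. Let $t\in T$ be general, and let $v$ be a non--zero tangent vector at $t$ in the direction of $\pp^1$.

The curves $Z_x$ are irreducible and the family has no fixed point. Hence no point of $\Sigma$ stays constant when $t$ moves in the direction of $\pp^1$, and since $t$ is general,
\begin{equation}\label{eq:move}
dp(v)\neq 0\qquad\text{for all } p\in\Sigma.
\end{equation}
For the same reason the part $\Sigma_i$ of $\Sigma$ lying on $C_i$ moves in a base point free linear series, so it is the divisor of poles of a rational function. As $\deg(\Sigma_i)\leqslant n_id$, this function and all the other elements of $H^0(\OO_{C_i}(\Sigma_i))$ are pulled back from $C'_i$. Thus $\Sigma$ comes from $C'$.

Since $H^0(K_{\pp^1})=0$, the contraction with $v$ of any holomorphic form on $U\times\pp^1$ is zero. On the other hand, in Lemma \ref{lem:prym} the contraction of $d\zeta_1\wedge\dots\wedge d\zeta_j$ with $v$ is non--zero, by \eqref{eq:move} and the independence of the $d\zeta_l$. Therefore all the numbers $c(w_1,\dots,w_j)$ vanish.

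Mark one point in each fibre of $f$ contained in $\Sigma$. Define $w\colon\Sigma\to\mathbb Z$ by $w(p)=m_i-1$ if $p\in C_i$ is marked, and $w(p)=-1$ if $p$ is not marked. The values of $w$ on each fibre add up to $0$. As with the Riesz products of Fourier analysis, we expand
\begin{equation}\label{eq:riesz}
\sum_{l=1}^d\ \prod_{p\in D_l}(1+w(p))=\sum_{0\leqslant S\leqslant\Sigma}\mu(S)\prod_{p\in S}w(p).
\end{equation}
On the right, the term $S=0$ equals $d$. If $\mu(S)\neq 0$, then $f$ is injective on $S$. So, grouping the remaining terms according to $f(S)$, we obtain a sum of numbers $c(w_1,\dots,w_j)$, which is zero. On the left, a member contributes $m_1^{n_1}\cdots m_\nu^{n_\nu}$ if all its points are marked, and $0$ otherwise. The assertion follows.
\end{proof}

\begin{cor}\label{cor:cg}
For $1\leqslant i\leqslant\nu$, let $C_i$ be a curve of genus $g_i$ with an indecomposable cover $h_i\colon C_i\to\pp^1$ of degree $k_i$. Set $\delta=k_1^{n_1}\cdots k_\nu^{n_\nu}$ and assume that $g_i>(k_i-1)(n_i\delta-1)$ for all $i$. Then
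\[
\cg(X)=\irr(X)=\delta.
\]
Moreover $\irr(X')\geqslant\delta$ for every variety $X'$ dominating $X$. In particular $\irr(X\times\pp^N)=\delta$ for all $N\geqslant 0$.
\end{cor}

\begin{proof}
The product of the maps $h_i(n_i)$ shows that $d:=\cg(X)\leqslant\irr(X)\leqslant\delta$. Take an irreducible family of $d$--gonal curves joining two general points of $X$. After a base change and shrinking the base, their normalizations and gonal maps form a family $Z\to U$ as above (see \cite[\S 1]{bdelu}). This family has no fixed point, because two general points of $X$ are disjoint divisors.

By \eqref{eq:CS}, every cover $C_i\to\pp^1$ of degree at most $n_i\delta$ factors through $h_i$. So $\delta$ divides $d$ by Theorem \ref{thm:cg}, and $d=\delta$.

Finally, the gonality of a curve is at least that of any curve it covers. Hence, if $X'$ dominates $X$, one has $\irr(X')\geqslant\cg(X')\geqslant\cg(X)=\delta$.
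\end{proof}

\end{document}
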